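\documentclass[11pt]{amsart}

\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}[1]{/\!\!/_{#1}\,}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{empt}[thm]{}

\numberwithin{equation}{section}

\begin{document}

\title[Reduction of symplectic Deligne--Mumford stacks]{Symplectic reduction
of Deligne--Mumford stacks in an \'etale atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Lerman--Malkin reduction theorem for
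Hamiltonian actions on symplectic Deligne--Mumford stacks: symplectic
submanifolds of maximal dimension in a regular level of the moment map
form an \'etale atlas of the quotient. As applications we recover
reduction in stages and the construction of symplectic toric DM stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our goal is an elementary proof of the symplectic reduction theorem of
Lerman and Malkin \cite[Theorem 3.13]{LM}. It says that if a compact Lie
group $G$ acts on a symplectic Deligne--Mumford (DM) stack $(\cX,\omega)$
with moment map $\mu$, and $\xi$ is a regular value fixed by the
coadjoint action, then $\mu^{-1}(\xi)/G$ is again a symplectic DM stack.
For manifolds the theorem goes back to Marsden and Weinstein \cite{MW}
and Meyer \cite{Meyer}. The difficulty with stacks is that the action
need not lift to an \'etale atlas. Our observation is that the charts of
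the quotient can be chosen without looking at the action. Take an \'etale
atlas of $\cX$, and inside the level of $\mu$ take a symplectic
submanifold $S$ of the largest possible dimension. The map
$G\times S\to\mu^{-1}(\xi)$ pulls $\omega$ back to $\omega|_S$. This
identity and the regularity of $\xi$ force the map to be an immersion,
and then it is \'etale for dimension reasons. So $S$ is a chart of the
quotient, and the reduced form is non-degenerate on it by the choice of $S$.

Earlier proofs first build a model of the action. Lerman and Tolman
\cite[Lemma 3.9]{LT} treat effective orbifolds, using the slice theorem
and the equivariant symplectic normal form near an orbit. Lerman and
Malkin strictify the action, following Romagny \cite{Romagny}, so that it
becomes free on a non-\'etale presentation. They describe tangent bundles
in such presentations by Lie algebroids, divide objects and arrows by $G$,
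compute the kernel of the resulting 2-form, and return to an \'etale
presentation by a theorem of Crainic and Moerdijk \cite{CM}. There are
also more general theorems, in which $G$ is itself a stack. Hoffman and
Sjamaar \cite{HS} work with strictified actions on foliation groupoids,
and Chen, Du and Jiang \cite{CDJ} with Kan fibrations of Lie 2-groupoids.
We do not consider actions of group stacks.

The proof below uses none of these tools, and it does not assume the
reduction theorem for manifolds. Beyond the definitions it needs the
inverse function theorem, the dimension of a symplectic orthogonal
complement, and the stability of \'etale and of proper maps under base
change. Its ingredients have familiar sources. The descent of the form is
the computation of \cite{MW,Meyer}; transversals are the usual source of
\'etale groupoids, as in \cite{CM}; and the description of the arrows of a
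quotient stack is that of Romagny \cite{Romagny} and Ginot and Noohi
\cite{GN}. The simplification comes from letting $\omega$ select the
transversals, so that one argument gives both the DM property and
non-degeneracy.

Section~\ref{sec:stacks} fixes conventions and records a standard lemma on
fiber products. Section~\ref{sec:reduction} recalls the definitions of
actions and quotients and proves the main result,
Theorem~\ref{thm:reduction}. The remaining two sections are applications
and are not needed for its proof. In Section~\ref{sec:stages} we obtain
reduction in stages \cite[Theorem 4.4]{LM} without the auxiliary reduction
of $M\times T^*G$ used there. In Section~\ref{sec:toric} we obtain the
toric DM stacks of \cite[Theorem 5.4]{LM}, which generalize Delzant's
construction \cite{Delzant}.

\section{Differential and symplectic geometry of DM stacks}\label{sec:stacks}

\begin{empt}\label{presentations}\textbf{Groupoids and stacks.}\quad
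Manifolds are Hausdorff, second countable and of constant dimension. We
work with stacks over manifolds (see \cite{BX}), and identify an object of
a stack $\cY$ over $M$ with a map $M\to\cY$. Stackifying a prestack adds
objects, each locally isomorphic to an old one, and does not change the
morphisms between old objects.

A Lie groupoid $R\rightrightarrows S$, with source $s$ and target $t$,
\emph{presents} the stackification of the prestack
$M\mapsto\bigl(C^\infty(M,R)\rightrightarrows C^\infty(M,S)\bigr)$. Thus a
map $S\to\cY$ from a manifold is an \emph{atlas}, and gives a presentation
of $\cY$, as soon as
\begin{enumerate}
\item every map from a manifold to $\cY$ locally lifts to $S$, up to
isomorphism;
\item $R=S\times_\cY S$ is a manifold and $t:R\to S$ is a submersion.
\end{enumerate}
Indeed, the groupoid operations on $R$ are smooth by the Yoneda lemma, and
the prestack above maps to $\cY$ fully faithfully by (2) and locally
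essentially surjectively by (1). Inversion exchanges $s$ and $t$, so $s$
is a submersion too, and it is \'etale (a local diffeomorphism) if $t$ is.
A stack is \emph{DM} if it has a presentation with $s$ and $t$ \'etale and
$(s,t):R\to S\times S$ proper.
\end{empt}

\begin{empt}\textbf{\'Etale maps.}\quad
Let $U_1\rightrightarrows U_0\to\cX$ be a proper \'etale presentation. A
map $f:M\to\cX$ has local lifts $\tilde f$ to $U_0$. Any two of them are
of the form $s\circ\gamma$ and $t\circ\gamma$ on their common domain, so
they differ locally by a local diffeomorphism of $U_0$. We call $f$
\emph{\'etale} if its local lifts are \'etale.
\end{empt}

\begin{lemma}\label{lem:fiber}
Let $f:M\to\cX$ and $h:N\to\cX$ be maps from manifolds to a DM stack, with
$f$ \'etale. Then $M\times_\cX N$ is a manifold, its projection to $N$ is
\'etale, and its projection to $M\times N$ is proper.
\end{lemma}

\begin{proof}
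The assertions are local over $M\times N$, so we may assume that there are
lifts $\tilde f$ and $\tilde h$ to $U_0$. Then
\[
M\times_\cX N=\{(m,\gamma,n)\in M\times U_1\times N\mid
s(\gamma)=\tilde f(m),\ t(\gamma)=\tilde h(n)\}.
\]
The projection to $N$ is the base change along $\tilde h$ of the \'etale
map $M\times_{U_0}U_1\to U_1\xrightarrow{t}U_0$. The projection to
$M\times N$ is the base change along $\tilde f\times\tilde h$ of the proper
map $(s,t)$.
\end{proof}

\begin{empt}\textbf{Differential forms and vector fields.}\quad
A differential form $\sigma$ on a stack $\cY$ assigns to each $x:M\to\cY$ a
form $x^*\sigma$ on $M$, compatibly with pullback and depending only on the
isomorphism class of $x$. Since forms glue, such an assignment on a prestack
extends uniquely to its stackification. A form is determined by its
pullback to an atlas. A closed 2-form on a DM stack is \emph{symplectic}
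if its pullback to an \'etale atlas is non-degenerate, and a vector field
on a DM stack is a $U_1$-invariant vector field on $U_0$. We use the same
letter for a function, form or vector field on $\cX$ and on $U_0$.
\end{empt}

\section{Hamiltonian group actions and reduction}\label{sec:reduction}

\begin{empt}\label{quotient}\textbf{Actions and quotients}
(following \cite{Romagny}; see also \cite{GN}).\quad
An action of a Lie group $G$ on a stack $\cX$ is a map
$a:G\times\cX\to\cX$, written $g\cdot x$, with coherent isomorphisms
$h\cdot(g\cdot x)\cong(hg)\cdot x$ and $e\cdot x\cong x$. These are not
assumed to be identities. For $x:M\to\cX$ put
\[
\phi_x=a\circ(\mathrm{id}\times x):G\times M\to\cX .
\]
The \emph{quotient} $\cX/G$, which is the one used in \cite{LM}, is the
stackification of the following prestack. Its objects over $M$ are those
of $\cX$. A morphism from $x$ to $y$ is a pair $(g,\gamma)$, where
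$g:M\to G$ is smooth and $\gamma:g\cdot x\to y$ is an isomorphism in $\cX$.
The composite of $(g,\gamma):x\to y$ and $(h,\delta):y\to z$ consists of
$hg$ and the isomorphism
$(hg)\cdot x\cong h\cdot(g\cdot x)\to h\cdot y\to z$.
For any $x:S\to\cX$, this definition of morphisms says exactly that
\begin{equation}\label{eq:arrows}
S\times_{\cX/G}S=(G\times S)\times_{\phi_x,\cX,x}S ,
\end{equation}
the source and target being the projections to the two factors $S$.
\end{empt}

\begin{empt}\textbf{Hamiltonian actions.}\quad
Let $G$ act on a symplectic DM stack $(\cX,\omega)$, and regard
$\varepsilon\in\fg$ as a right-invariant vector field on $G$. Its
\emph{generator} $\varepsilon_\cX$, denoted $da(\varepsilon)$ in \cite{LM},
is the vector field on $\cX$ that is $a$-related to $(\varepsilon,0)$.
That is, every local lift $\tilde\phi$ of a map $\phi_x$ satisfies
\begin{equation}\label{eq:generator}
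d\tilde\phi(\varepsilon,0)=\varepsilon_\cX\circ\tilde\phi .
\end{equation}
The action is \emph{Hamiltonian}, with \emph{moment map}
$\mu:\cX\to\fg^*$, if each element of $G$ preserves $\omega$, the map $\mu$
is equivariant, and
\begin{equation}\label{eq:moment}
\iota_{\varepsilon_\cX}\omega=d\langle\varepsilon,\mu\rangle
\qquad\text{for all }\varepsilon\in\fg .
\end{equation}
By \eqref{eq:generator}, the pullback of this equation along $\phi_x$ is
\begin{equation}\label{eq:pulled}
\iota_{(\varepsilon,0)}\phi_x^*\omega=
\phi_x^*\,d\langle\varepsilon,\mu\rangle .
\end{equation}
Conversely, \eqref{eq:pulled} for one atlas $x:M\to\cX$ implies
\eqref{eq:moment}, as one sees by restricting to $\{e\}\times M$.
\end{empt}

\begin{remark}
The invariance of $\omega$ is left implicit in \cite{LM}. For connected $G$
it is automatic, by \eqref{eq:pulled} and Cartan's formula. For
disconnected $G$ it has to be part of the definition: the area form on
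$\R^2$ does not descend to the quotient by a reflection.
\end{remark}

\begin{empt}\label{level}\textbf{Levels of the moment map.}\quad
Fix a proper \'etale presentation $U_1\rightrightarrows U_0\to\cX$. A
point $\xi\in\fg^*$ is a \emph{regular value} of $\mu$ if it is one on
$U_0$ (equivalently, on any atlas). Then
\[
Z=\{u\in U_0\mid\mu(u)=\xi\}
\]
is a closed $U_1$-invariant submanifold of codimension $\dim G$. The level
$\cZ=\mu^{-1}(\xi)$ is the full substack of maps to $\cX$ whose local lifts
land in $Z$. It is presented by the proper \'etale groupoid
$s^{-1}(Z)\rightrightarrows Z$, so it is DM. If the coadjoint action fixes
$\xi$, then the action of $G$ restricts to $\cZ$, since $\mu$ is equivariant.
\end{empt}

\begin{theorem}[symplectic reduction]\label{thm:reduction}
Let a compact Lie group $G$ act on a symplectic DM stack $(\cX,\omega)$ in
a Hamiltonian way, with moment map $\mu$. Let $\xi\in\fg^*$ be a regular
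value of $\mu$ fixed by the coadjoint action. Then
\[
\cX\red{\xi}G:=\mu^{-1}(\xi)/G
\]
is a DM stack, and it has a unique symplectic form $\omega_\xi$ whose
pullback to $\mu^{-1}(\xi)$ is the restriction of $\omega$.
\end{theorem}

\begin{proof}
We keep the notation $Z$ and $\cZ$ of \ref{level}.

\smallskip
\emph{The form.} Let $x:M\to\cZ$. Since $\mu\circ\phi_x$ is constant,
\eqref{eq:pulled} shows that $\phi_x^*\omega$ is annihilated by the vectors
tangent to $G$. Since $\omega$ is invariant, $\phi_x^*\omega$ restricts to
$x^*\omega$ on each $\{g\}\times M$. Hence
\begin{equation}\label{eq:key}
\phi_x^*\omega=\pr_M^*\,x^*\omega .
\end{equation}
Pulling back to the graph of a smooth map $g:M\to G$ gives
$(g\cdot x)^*\omega=x^*\omega$. So $x^*\omega$ depends only on the
isomorphism class of $x$ in $\cZ/G$, and $\omega|_\cZ$ descends to a unique
closed 2-form $\omega_\xi$ on $\cZ/G$.

\smallskip
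\emph{The charts.} Let $z\in Z$. The null space of $\omega|_{T_zZ}$ lies in
the symplectic orthogonal of $T_zZ$ in $T_zU_0$, which has dimension
$\dim G$. Take a small submanifold $S_z\subset Z$ through $z$, tangent at
$z$ to a complement of this null space. Then
\[
\omega|_{S_z}\text{ is non-degenerate},\qquad
\dim(G\times S_z)\geq\dim Z .
\]
We claim that the action map $\phi:G\times S_z\to\cZ$ is \'etale. Let
$\tilde\phi$ be a local lift to $Z$, and suppose that
$d\tilde\phi(\varepsilon,v)=0$ at a point with image $z'\in Z$. Then
$(\varepsilon,v)$ is a null vector of $\phi^*\omega$, so $v=0$ by
\eqref{eq:key}. Now $\varepsilon_\cX(z')=0$ by \eqref{eq:generator}, so
$\langle\varepsilon,d\mu_{z'}\rangle=0$ by \eqref{eq:moment}, and
$\varepsilon=0$ because $d\mu_{z'}$ is onto. Thus $\tilde\phi$ is an
immersion. By the inequality above it is \'etale, and
$\dim S_z=\dim Z-\dim G$.

\smallskip
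\emph{The groupoid.} By Lemma~\ref{lem:fiber} the projection
$(G\times S_z)\times_\cZ Z\to Z$ is \'etale, so its image is an open
neighborhood of $z$. Choose countably many $S_z$ for which these images
cover $Z$, and let $S$ be their disjoint union. Then
$(G\times S)\times_\cZ Z\to Z$ is \'etale and onto, so it has local
sections. This means that every map to $\cZ$ is locally isomorphic to
$g\cdot x$, with $g$ a map to $G$ and $x$ a map to $S$. Hence every map to
$\cZ/G$ locally lifts to $S$. By \eqref{eq:arrows},
\[
R:=S\times_{\cZ/G}S=(G\times S)\times_\cZ S .
\]
By Lemma~\ref{lem:fiber} again, $R$ is a manifold, $t:R\to S$ is \'etale,
and $R\to G\times S\times S$ is proper. As $G$ is compact,
$(s,t):R\to S\times S$ is proper. So by \ref{presentations},
$R\rightrightarrows S$ is a proper \'etale presentation of $\cZ/G$. The
pullback of $\omega_\xi$ to $S$ is $\omega|_S$, which is non-degenerate.
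\end{proof}

\begin{remark}
The same proof gives the variants mentioned in \cite[Remark 3.14]{LM}.
Compactness entered only in the properness of $(s,t)$. This map is a base
change of $(\pr,a):G\times\cX\to\cX\times\cX$, so it is enough that the
action be proper. If $\xi$ is regular but not fixed, replace $G$ by the
stabilizer $G_\xi$; only the dimension count changes. By
\eqref{eq:moment} and regularity, $\varepsilon\mapsto\varepsilon_\cX(z)$ is
an isomorphism from $\fg$ to the symplectic orthogonal of $T_zZ$. By
equivariance, $\varepsilon_\cX(z)$ is tangent to $Z$ exactly when
$\varepsilon\in\fg_\xi$. So the null space of $\omega|_{T_zZ}$ has dimension
$\dim G_\xi$, as required.
\end{remark}

\section{Group extensions and reduction in stages}\label{sec:stages}

Let $1\to H\to K\to G\to1$ be an exact sequence of compact Lie groups.
Write $k\mapsto\bar k$ for the projection to $G$, and identify $\fg^*$ with
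the kernel of the restriction map $i^*:\fk^*\to\fh^*$.

\begin{empt}\label{residual}\textbf{Actions on a quotient stack}
(following \cite[4.1]{LM}).\quad
Let $Z$ be a $K$-manifold. The action $k\cdot(g,z)=(g\bar k^{-1},kz)$ on
$G\times Z$ commutes with left translations of $G$, so $G$ acts on
$\cY=[(G\times Z)/K]$. Define $p:Z\to\cY$ by $z\mapsto(e,z)$. Since $k$
carries $(\bar k,z)$ to $(e,kz)$, we have an isomorphism
\begin{equation}\label{eq:residual}
\bar k\cdot p(z)\cong p(kz)
\end{equation}
of maps $K\times Z\to\cY$. Maps to $G$ lift locally to $K$, so maps to
$\cY$, and hence maps to $\cY/G$, lift locally to $Z$.

A morphism from $p(z)$ to $p(z')$ in $\cY/G$ is a pair $(g,k)$ with
$k\cdot(g,z)=(e,z')$, that is, with $g=\bar k$ and $kz=z'$. The morphisms
in $\cY$ are those with $g=e$. In both cases composition is multiplication
in $K$. By \ref{presentations}, $p$ induces equivalences
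\begin{equation}\label{eq:twoquotients}
[Z/H]\simeq\cY,\qquad [Z/K]\simeq\cY/G .
\end{equation}
The first of them defines the action of $G$ on $[Z/H]$.
\end{empt}

\begin{theorem}\label{thm:stages}
Let $K$ act on a symplectic manifold $(M,\omega)$ in a Hamiltonian way,
with moment map $\mu_K$. Let $\xi_K\in\fk^*$ be $K$-invariant, and suppose
that $\xi_H=i^*\xi_K$ is a regular value of $\mu_H=i^*\circ\mu_K$. Then
\begin{enumerate}
\item $\cY=[\mu_H^{-1}(\xi_H)/H]$ is a DM stack, with a symplectic form
$\omega_\cY$ induced by $\omega$;
\item the action of $G$ on $\cY$ is Hamiltonian, with moment map induced by
$\mu_K-\xi_K$;
\item if $\xi_K$ is a regular value of $\mu_K$, then
$\cY\red{0}G\simeq[\mu_K^{-1}(\xi_K)/K]$ as symplectic DM stacks.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $i^*$ is $K$-equivariant, $\xi_H$ and $Z=\mu_H^{-1}(\xi_H)$ are
$K$-invariant. Part (1) is Theorem~\ref{thm:reduction} with $\cX=M$, and
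$p^*\omega_\cY=\omega|_Z$.

(2) The map $\eta=(\mu_K-\xi_K)|_Z$ takes values in $\fg^*$, on which $K$
acts through $G$, and it is $K$-equivariant. So it descends to $\cY$. By
\eqref{eq:residual}, it is $G$-equivariant there, and $G$ preserves
$\omega_\cY$. It remains to check \eqref{eq:pulled} for the atlas $p$, and
we may do so after pulling back along the surjective submersion
$K\times Z\to G\times Z$. Let $b:K\times Z\to Z$ be the action, and let
$\kappa\in\fk$ lift $\varepsilon\in\fg$. By \eqref{eq:residual} the equation
becomes
$\iota_{(\kappa,0)}b^*\omega=b^*d\langle\kappa,\mu_K\rangle$, which holds
because $\mu_K$ is a moment map.

(3) The zero set of $\eta$ in $Z$ is $Z_K=\mu_K^{-1}(\xi_K)$. At its points
$d\mu_K$ is onto and $TZ=(d\mu_K)^{-1}(\fg^*)$, so $0$ is a regular value
of $\eta$. The zero level in $\cY$ is the $G$-stack obtained by applying
\ref{residual} to $Z_K$. By \eqref{eq:twoquotients} its quotient is
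$[Z_K/K]$. The two reduced forms agree, since both pull back to
$\omega|_{Z_K}$.
\end{proof}

\section{Symplectic toric DM stacks}\label{sec:toric}

\begin{definition}[\cite{LM}]
Let $G$ be a compact torus. A symplectic DM stack of dimension $2\dim G$
with a Hamiltonian $G$-action is \emph{$G$-toric} if $G$ acts effectively on
its coarse moduli space.
\end{definition}

\begin{empt}\textbf{Finite extensions of a torus.}\quad
Let $1\to\Gamma\to\widehat T\to T^N\to1$ be an extension of
$T^N=\R^N/\Z^N$ by an arbitrary finite group. Let $A\subset T^N$ be a closed
subgroup, $\widehat A\subset\widehat T$ its preimage, and
$G=\widehat T/\widehat A=T^N/A$. The group $\widehat T$ acts on $\C^N$
through $T^N$. With the usual symplectic form, suitably normalized, the
moment map is $\sum_j|z_j|^2e_j^*$. So the moment map of $\widehat A$ is
\[
\mu_{\widehat A}(z)=\sum_j|z_j|^2w_j,\qquad w_j=e_j^*|_{\mathfrak a}.
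\]
As is implicit in \cite{LM}, we consider only non-empty levels.
\end{empt}

\begin{theorem}
Let $c\in\mathfrak a^*$ be a regular value of $\mu_{\widehat A}$ with
non-empty level $Z=\mu_{\widehat A}^{-1}(c)$. Then
$\C^N\red{c}\widehat A=[Z/\widehat A]$ is a symplectic $G$-toric DM stack.
\end{theorem}

\begin{proof}
The map $\widehat T\to T^N$ identifies the Lie algebras and intertwines the
adjoint actions, so the coadjoint action of $\widehat T$ is trivial. Apply
Theorem~\ref{thm:stages} with $K=\widehat T$, $H=\widehat A$ and any lift of
$c$. It shows that $[Z/\widehat A]$ is a symplectic DM stack with a
Hamiltonian $G$-action. Its dimension is $2N-2\dim A=2\dim G$. Its coarse
moduli space is $Z/A$, on which, by \eqref{eq:residual}, $G$ acts by the
action induced from $T^N$.

Since $\mu_{\widehat A}$ is a submersion at a point of $Z$, its image
contains a neighborhood of $c$. Hence for small $\delta>0$ we can write
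$c-\delta\sum_jw_j=\sum_jr_jw_j$ with all $r_j\geq0$. The point $z$ with
coordinates $z_j=\sqrt{r_j+\delta}$ lies in $Z$ and has trivial stabilizer
in $T^N$. If the class of $\tau\in T^N$ acts trivially on $Z/A$, then
$\tau z\in Az$, and so $\tau\in A$. Thus $G$ acts effectively.
\end{proof}

\end{document}
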